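\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,parskip}
\usepackage[most]{tcolorbox}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ldim}{Ldim}

\title{Dense Language Generation Beyond Countability:\\
Optimal Breadth Is Equivalent to Online Prediction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
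\maketitle

\begin{abstract}
In language generation in the limit, an adversary lists an unknown language and a generator tries to produce its strings before they are listed. When the language comes from a countable collection, the best achievable lower density is $1/2$ for deterministic generators (Kleinberg and Wei) and $1-1/e$ for randomized ones (Cai, Li, Shen, Wang, and Zhang). We ask which property of a collection is really responsible for these guarantees.

We show that it is online learnability. For any collection, countable or not, that satisfies a mild growth condition, lower density $1-1/e$ is achievable with a vanishing density of invalid outputs \emph{if and only if} membership can be predicted online with a sublinear number of mistakes. This is a condition on Littlestone dimension, and for languages of positive lower density it says that the collection has packing dimension zero. Without breadth, generation and online learning are known to be incomparable. Our algorithm also needs no collection at all: on every language and every prefix, its expected number of invalid outputs is at most twice the Kolmogorov complexity of the prefix, plus two. In particular, one generator attains the optimal density on every language in $\mathsf{P/poly}$ of superpolynomial growth.
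\end{abstract}

\section{Introduction}

A generative model is trained on valid strings only. From them it should produce many new valid strings and few invalid ones. Kleinberg and Mullainathan \cite{KM24} modeled this task as a game, \emph{language generation in the limit}. An adversary picks a language $K$ from a known collection $\cL$ and lists it in any order, and after each example the algorithm outputs an unseen string. They proved that if $\cL$ is countable, then some algorithm makes only finitely many errors.

Kleinberg and Wei \cite{KW25} added a measure of breadth. With the strings ordered by importance, the \emph{lower density} of an algorithm is the limiting fraction of an initial segment of $K$ that it outputs ahead of the adversary. For countable collections, the optimal lower density is $1/2$ for deterministic algorithms \cite{KW26a}. Cai, Li, Shen, Wang, and Zhang \cite{CLSWZ26} gave a short proof of this, and showed that the optimum is $1-1/e$ for randomized algorithms facing an oblivious adversary. Neither constant can be improved even when $K$ is known. In this sense, learning the language costs nothing.

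These results depend on countability, which amounts to assuming that one finite description fixes the whole language. The assumption fails for the languages recognized by a family of small networks, one for each input length. It also fails as soon as we allow arbitrary sparse sets of exceptions. Beyond countable collections the picture is irregular. Generation without breadth has a characterization by finite witnesses \cite{LHJG26}, but it is incomparable with online learning \cite{LRT25} and is not closed under unions \cite{HKMV25,BPZ26}. With breadth, Panigrahi, Wei, and Zhang \cite{PWZ26} constructed a strict hierarchy of collections at every density and every rate of hallucination. This leaves a basic question.
\begin{quote}
For which collections can an unknown language be generated as broadly as a known one?
\end{quote}

\subsection{Our Results}

Identify strings with positive integers, and let $\mu_n(S)=|S\cap\{1,\dots,n\}|$. We call a randomized algorithm \emph{optimal} for $\cL$ if, on every $K\in\cL$, it has lower density at least $1-1/e$ and its expected number of invalid outputs up to $n$ is $o(\mu_n(K))$. Thus we allow infinitely many errors, provided that they are negligible in the same order that measures breadth. Some such relaxation is unavoidable, even for $\mathsf{P/poly}$ (Appendix~\ref{apx:validity}).

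We call $\cL$ \emph{predictable} if there are online learners, one for each domain $\{1,\dots,n\}$, that make $o(\mu_n(K))$ mistakes on every $K\in\cL$. Unlike a generator, such a learner is told the correct label after each prediction. Our one standing assumption is \emph{tameness} (Definition~\ref{def:tame}). It holds for every countable collection, and for every collection whose languages satisfy $\mu_n(K)/\log n\to\infty$. For binary strings, the latter only asks that the number of strings of length at most $\ell$ be superlinear in $\ell$.

\begin{theorem}[Characterization]\label{thm:main}
For a tame collection $\cL$, the following are equivalent.
\begin{enumerate}
\item Some randomized algorithm is optimal for $\cL$.
\item For every $\delta>0$, some randomized algorithm is $\delta$-optimal for $\cL$ (Definition~\ref{def:density}).
\item $\cL$ is predictable.
\item $\cL$ has Littlestone rate zero (Definition~\ref{def:rate}).
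\end{enumerate}
If every language of $\cL$ has positive lower density in $\Z^+$, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{4}
\item $\cL$ has packing dimension zero.
\end{enumerate}
Under these conditions, a deterministic algorithm achieves lower density $1/2$ against an adaptive adversary, with $o(\mu_n(K))$ invalid outputs up to $n$.
\end{theorem}

\begin{table}[t]
\centering\small
\caption{Lower densities, and the number of invalid outputs up to $n$.}\label{tab:results}
\medskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|l|}
\hline
\textbf{Collection} & \textbf{Invalid outputs} & \textbf{Det.} & \textbf{Rand.} & \textbf{Reference}\\\hline
Countable & finitely many & $1/2$ & $1-1/e$ & \cite{KW26a,CLSWZ26}\\\hline
Tame and predictable & $o(\mu_n(K))$ & $1/2$ & $1-1/e$ & Theorem~\ref{thm:upper}\\\hline
Not predictable & $o(\mu_n(K))$ & $\le 1/2$ & $<1-1/e$ & Theorem~\ref{thm:converse}\\\hline
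$\mathsf{P/poly}$, superpoly.\ growth & $(\log n)^{O(1)}$ & $1/2$ & $1-1/e$ & Corollary~\ref{cor:ppoly}\\\hline
\end{tabular}
\end{table}

Table~\ref{tab:results} places the parts of this theorem next to the countable case.

\paragraph{Prediction yields generation (Section~\ref{sec:algo}).}
The \emph{guarded ranking algorithm} turns online learners into a generator with optimal breadth, although it never sees a negative example. It tolerates omissions and sparse noise (Theorem~\ref{thm:upper}), and it can be made eventually valid on any countable subcollection (Remark~\ref{rem:countable}). Its guarantees hold for each finite prefix, which gives a counterpart for generation of Solomonoff's universal predictor \cite{Sol78}. Let $C_n(K)$ be the prefix-free Kolmogorov complexity of the $n$-bit indicator string of $K\cap\{1,\dots,n\}$.

\begin{theorem}[Universal Generator]\label{thm:universal}
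There is a randomized algorithm whose output set $D$ satisfies, for every language $K$, every enumeration of $K$, and every $n$,
\begin{align*}
\E\,\mu_n(D\setminus K)&\le 2C_n(K)+2,\\
\E\,\mu_n(D\cap K)&\ge (1-1/e)\,\mu_n(K)-2C_n(K)-2-11\sqrt{\mu_n(K)\log_2(2n)}.
\end{align*}
A deterministic algorithm satisfies the same bounds with $1/2$ in place of $1-1/e$.
\end{theorem}

\paragraph{Generation yields prediction (Section~\ref{sec:converse}).}
For an arbitrary collection, a generator within $\delta$ of optimal gives learners that make $O(\sqrt\delta)\,\mu_n(K)$ mistakes. This is a special feature of the randomized optimum. Density $1/2$ can be achieved, with no errors at all, on collections that are not predictable (Example~\ref{ex:pairs}).

\paragraph{Consequences (Section~\ref{sec:char}).}
Among tame collections, optimal generation is closed under countable unions (Corollary~\ref{cor:union}). We also treat the model of \cite{PWZ26}, which counts hallucinations per round. For languages with a common positive bound on their lower densities, packing dimension zero is exactly what near-optimal breadth requires there beyond validity (Theorem~\ref{thm:rounds}).

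Our results are information-theoretic, and we make no claim about computability or running time. Tameness is used only to pass from prediction to generation, and it cannot be dropped (Appendix~\ref{apx:tame}). We do not determine the best density for collections that are not predictable.

\subsection{Technical Overview}

\paragraph{Competing with the next example suffices.}
Imagine a generator that always outputs the adversary's next example. It never errs, and it covers almost all of every prefix. We cannot run it, but we learn its move one round later, so we can use it as a benchmark. We keep a weight for each requirement: that a given prefix be covered, or that a given hypothesis about a prefix be respected. Coverage weights offer a reward for each string, and hypotheses charge a price. The algorithm maximizes a randomly perturbed reward minus the price. A primal-dual inequality from online matching shows that it then earns a $1-1/e$ share of the benchmark's reward, less the benchmark's price. So the total weight never grows, and no requirement can be violated for long. To use a learner as a hypothesis, we move a little weight onto each guess about the negative feedback it would have received.

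\paragraph{The constant $1-1/e$ leaves no slack.}
Given a randomized generator, predict that $x\in K$ if the generator has already output $x$ with noticeable probability. After a false negative, feed $x$ to the generator. If this happens $m$ times in a prefix containing $N$ strings of $K$, then the generator has spent $m$ rounds gaining almost nothing on the examples shown. We list the rest of the prefix in random order and show that the generator ends $\Omega(m^2/N)$ short of $(1-1/e)N$, up to small terms. Hence $m=o(N)$ for an optimal generator.

\paragraph{Comparison with earlier work.}
The algorithms of \cite{KW26a,CLSWZ26} move along a chain of indexed candidate languages, and so need countability. The recent characterization of Banach density \cite{KW26b} also concerns countable collections. Vanishing rates of hallucination are studied in \cite{GMDT26,SBC26,PWZ26}, and \cite{SBC26} interprets validity and density as precision and recall. Closest to Theorem~\ref{thm:main} is the work of Li, Raman, and Tewari \cite{LRT26}, who bound the mistakes and regret of generation by Littlestone dimension. Those bounds concern validity. What we add is optimal breadth and, because of it, a converse. Littlestone dimension also characterizes a different generation game, in which a discriminator gives feedback \cite{BLM20}. Links between packing dimension and sequence prediction appear in \cite{AHLM07}.

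Several ingredients are borrowed. The connection with Ranking \cite{KVV90} is due to \cite{CLSWZ26}. Our perturbed rewards come from \cite{AGKM11}, and Lemma~\ref{lem:round} adapts the analysis of \cite{DJK13}. Raising the weight of a hypothesis whenever it is violated is the idea behind the mistake bounds of Kleinberg, Peale, and Reingold \cite{KPR26}, who build on \cite{Jos25}. Meeting many requirements with one potential follows \cite{Bla56,BM07}, and guessing a learner's mistakes follows \cite{BPS09}. The converse uses locking sequences \cite{BB75} and a quantitative form of the upper-bound argument of \cite{KVV90}.

\section{Preliminaries and Notation}

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$ and $\mu_n(S)=|S\cap[n]|$. The base of $\log$ is $2$. A \emph{language} is an infinite subset of $\Z^+$, and a \emph{collection} is any set of languages.

\paragraph{The game.}
In round $t=1,2,\dots$, the adversary announces an integer $x_t$. The algorithm then outputs an \emph{available} integer $y_t$, meaning one that neither party has used, or it passes. The $x_t$ are distinct. Unless stated otherwise they \emph{enumerate} the true language $K\in\cL$, that is, $\{x_1,x_2,\dots\}=K$. Let $D$ be the set of outputs. Passing is a convenience that Remark~\ref{rem:pass} removes.

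The enumeration is fixed before the algorithm draws its random bits, and all expectations are over those bits. For a deterministic algorithm, a guarantee on every enumeration is also a guarantee against adaptive adversaries.

\begin{definition}[Densities]\label{def:density}
On a given enumeration of $K$, the \emph{lower density} and the \emph{hallucination density} of an algorithm are
\[
\liminf_{n\to\infty}\frac{\E\,\mu_n(D\cap K)}{\mu_n(K)}
\qquad\text{and}\qquad
\limsup_{n\to\infty}\frac{\E\,\mu_n(D\setminus K)}{\mu_n(K)}.
\]
The algorithm is \emph{$\delta$-optimal} for $\cL$ if, on every enumeration of every $K\in\cL$, the first is at least $1-1/e-\delta$ and the second is at most $\delta$. It is \emph{optimal} if it is $0$-optimal. Its \emph{hallucination rate} is the limit superior of the expected fraction of the first $t$ rounds in which it outputs an integer outside $K$.
\end{definition}

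\paragraph{Online prediction.}
A \emph{learner} on $X\subseteq\Z^+$ maps each finite list $s$ of labeled points $(z,b)\in X\times\{0,1\}$ to the set $A(s)\subseteq X$ of points it predicts to be positive. Let $M(A,K)$ be the supremum of its number of mistakes over all sequences of points of $X$ labeled by membership in $K$. A \emph{mistake list} for $K$ is a correctly labeled list on which $A$ errs at every step. Its length is at most $M(A,K)$. We write $s\circ(z,b)$ for $s$ with one more entry.

\begin{definition}[Predictability]
$\cL$ is \emph{predictable} if there are learners $A_n$ on $[n]$, for $n\in\Z^+$, such that $M(A_n,K)=o(\mu_n(K))$ for every $K\in\cL$. The speed of convergence may depend on $K$.
\end{definition}

\begin{definition}[Tameness]\label{def:tame}
$\cL$ is \emph{tame} if there is a probability distribution $\pi$ on $\Z^+$, positive everywhere, such that every $K\in\cL$ satisfies $\log(1/\pi(n))=o(\mu_n(K))$ as $n\to\infty$ through the elements of $K$.
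\end{definition}

The distribution $\pi_0(n)=1/(n(n+1))$ works for all languages with $\mu_n(K)/\log n\to\infty$. For an arbitrary single language, average $\pi_0$ with the distribution that gives its $N$-th element mass $\pi_0(N)$. Mixing distributions shows that a countable union of tame collections is tame. So every countable collection is tame.

\subsection{Background for Auxiliary Tools}

The \emph{Littlestone dimension} $\Ldim(\cC)$ of a class of sets is the largest depth of a complete binary tree of points that it shatters. We set $\Ldim(\emptyset)=0$, and use only the following facts.

\begin{theorem}[\cite{Lit88,Sau72}]\label{thm:littlestone}
For a nonempty class $\cC$ of subsets of $[n]$, the number $d=\Ldim(\cC)$ equals $\min_A\max_{S\in\cC}M(A,S)$, and $2^d\le|\cC|\le\sum_{i\le d}\binom ni$.
\end{theorem}

\begin{theorem}[Weighted Majority \cite{LW94}]\label{thm:wm}
Given countably many learners $A^i$ on $X$ and weights $\rho_i>0$ with $\sum_i\rho_i\le1$, there is a learner $A$ on $X$ with $M(A,K)\le3\bigl(M(A^i,K)+\log(1/\rho_i)\bigr)$ for all $K$ and $i$.
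\end{theorem}

\section{The Guarded Ranking Algorithm}\label{sec:algo}

\subsection{Warm-Up}

We first recall how \cite{KPR26} obtain validity for a finite class $\cC$. Each candidate starts with weight $1$, and the price of a string is the weight of the candidates that omit it. The algorithm outputs the cheapest unannounced string. It deletes the candidates that omit the next example, and doubles the remaining candidates that omit its output. The next example was one of its options, so the total weight does not grow. The true language is therefore doubled at most $\log|\cC|$ times.

That algorithm may repeat itself. For breadth we need distinct outputs, placed in the right prefixes. Then the comparison with the next example can fail, because that example may be one of our own earlier outputs. We repair it with a second kind of weight, which grows when the algorithm falls behind on a prefix and shrinks when it outputs a string there. The algorithm accepts a price only if this decrease pays for it.

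\subsection{Our Algorithm}

The algorithm takes a positive distribution $\pi$ on $\Z^+$ and a countable family of \emph{guards}. Guard $i$ consists of a domain $X_i\subseteq\Z^+$, a learner $A_i$ on $X_i$, a number $\beta_i\in[0,1/4]$, and a prior $\rho_i>0$, where $\sum_i\rho_i\le1$. For a list $s$, let $F(i,s)=X_i\setminus A_i(s)$ be the set that the guard \emph{forbids} after seeing $s$.

There are two versions. The \emph{randomized} version draws an independent uniform $\theta_y\in[0,1]$ for each $y\in\Z^+$, and sets $g_y=e^{\theta_y-1}$ and $\kappa=1-1/e$. The \emph{deterministic} version sets $g_y=1/2$ and $\kappa=1/2$. In both, $\E\,g_y=\kappa$. Any term involving $y_t$ is $0$ when the algorithm passes in round $t$.

\begin{tcolorbox}[breakable,colback=black!3,colframe=black!65,title={The guarded ranking algorithm}]
\begin{itemize}
\item Keep \emph{guard weights} $a_t(i,s)$, and \emph{prefix weights} $b_t(n,j)$ for $n,j\ge1$. Initially $a_1(i,\emptyset)=\rho_i/2$, all other guard weights are $0$, and $b_1(n,j)=2^{-j-1}\pi(n)$.
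\item In round $t$, define the \emph{reward} and the \emph{price} of $y$ by
\[
w_t(y)=\sum_{n\ge y}\sum_{j\ge1}2^{-j}b_t(n,j),\qquad
v_t(y)=\frac12\sum_{(i,s):\,y\in F(i,s)}a_t(i,s).
\]
The \emph{score} of $y$ is $w_t(y)(1-g_y)-v_t(y)$. Output the available integer of largest positive score, preferring smaller integers in a tie. Pass if no available integer has positive score.
\item When $x=x_{t+1}$ arrives, update the weights as follows before playing round $t+1$. Probabilities and expectations are over the $\theta_y$, with the announcements held fixed. Let $p_t(S)=\Pr[y_t\in S]$.
\begin{itemize}
\item Set $b_{t+1}(n,j)=\bigl(1-2^{-j}u_t(n)\bigr)\,b_t(n,j)$, where
\[
u_t(n)=\E\bigl[\ind{y_t\le n}(1-g_{y_t})\bigr]+\ind{x\le n}\bigl(\E[g_x\ind{x\in D}]-\kappa\bigr).
\]
\item Each pair $(i,s)$, with $a=a_t(i,s)$ and $F=F(i,s)$, makes the contributions below. The weight $a_{t+1}$ of a pair is the sum of the contributions it receives.
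\begin{itemize}
\item If $x\in F$, contribute $\beta_ia$ to $(i,s)$ and $\beta_ia$ to $(i,s\circ(x,1))$.
\item If $x\notin F$, contribute $\bigl(1+\frac12p_t(F)-\beta_ip_t(A_i(s))\bigr)a$ to $(i,s)$, and $\beta_ip_t(\{y\})\,a$ to $(i,s\circ(y,0))$ for each $y\in A_i(s)$.
\end{itemize}
\end{itemize}
\end{itemize}
\end{tcolorbox}

The event $x_{t+1}\in D$ is settled by the first $t$ rounds, so the update uses no future information. By induction, the weights of round $t$ depend only on $x_1,\dots,x_t$ and not on the random draws. The first term of $u_t(n)$ lies in $[0,1]$ and the second in $[-\kappa,0]$. Hence $|u_t(n)|\le1$, and all weights are nonnegative. Each update multiplies the total weight by at most $3/2$, so the total is finite. Thus $w_t(y)\to0$ as $y\to\infty$, and the largest positive score is attained when there is a positive score.

In the next four lemmas the adversary may enumerate any infinite set $K'$. We begin by comparing the algorithm with the next example.

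\begin{lemma}[One Round]\label{lem:round}
Let $x=x_{t+1}$, and let $Z_t\ge0$ be the score of $y_t$. Then
\[
\E Z_t+w_t(x)\,\E[g_x\ind{x\in D}]\ \ge\ \kappa\,w_t(x)-v_t(x).
\]
\end{lemma}

\begin{proof}
Write $w=w_t(x)$ and $v=v_t(x)$. Consider the deterministic version. If $x\in D$, the left side is at least $w/2$. Otherwise $x$ is available in round $t$, so $Z_t\ge w/2-v$.

For the randomized version, fix $\theta_y$ for all $y\ne x$. Define a \emph{shadow run} of rounds $1,\dots,t$, which has the same announcements, rewards, and prices as the real run but never treats $x$ as available. Let $Z'\ge0$ be the score of its output in round $t$. It does not depend on $\theta_x$.

We claim that, for each $r\le t$, every $y\ne x$ output by the real run within $r$ rounds is output by the shadow run within $r$ rounds. Suppose this holds for $r-1$. Then every integer available to the shadow run in round $r$ is available to the real run. Let the real run output $y\ne x$ in round $r$. Either the shadow run has already output $y$, or $y$ is its best available choice and it outputs $y$ now. This proves the claim. The resulting inclusion of available sets in round $t$ gives $Z_t\ge Z'$.

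If $x\notin D$, the two runs coincide and $x$ is available to the real run in round $t$. Its score is then at most $Z'$. Let $\theta^*$ be the least $\theta\in[0,1]$ with $w(1-e^{\theta-1})-v\le Z'$, which exists because $\theta=1$ qualifies. We conclude that $x\in D$ whenever $\theta_x<\theta^*$. Averaging over $\theta_x$, the left side of the lemma is at least
\[
w(1-e^{\theta^*-1})-v+w\int_0^{\theta^*}e^{\theta-1}\,d\theta=(1-1/e)\,w-v.\qedhere
\]
\end{proof}

\begin{lemma}[Total Weight]\label{lem:total}
In every round, the guard weights and prefix weights sum to at most $1$.
\end{lemma}

\begin{proof}
This holds initially. Consider the update with $x=x_{t+1}$. The contributions of a pair $(i,s)$ exceed its weight $a$ by at most $\frac a2\bigl(p_t(F)-\ind{x\in F}\bigr)$. This is an equality if $x\notin F$, and follows from $2\beta_i\le1/2$ if $x\in F$. So the total guard weight changes by at most $\E\,v_t(y_t)-v_t(x)$. The total prefix weight changes by
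\[
-\sum_{n,j}2^{-j}b_t(n,j)\,u_t(n)=-\E\bigl[w_t(y_t)(1-g_{y_t})\bigr]-w_t(x)\bigl(\E[g_x\ind{x\in D}]-\kappa\bigr).
\]
By Lemma~\ref{lem:round}, the sum of the two changes is at most $0$.
\end{proof}

Since no prefix weight can become large, every prefix receives enough outputs. This is true whatever the guards are.

\begin{lemma}[Breadth]\label{lem:breadth}
If $m=\mu_n(K')\ge1$, then $\E\,\mu_n(D)\ge\kappa m-6\sqrt{m\log(2m/\pi(n))}$.
\end{lemma}

\begin{proof}
Let $Y=\E\,\mu_n(D)$ and $\ell=\log(2m/\pi(n))\ge1$. We may assume $Y\le m$ and $m>4\ell$, as otherwise the bound is immediate.

Consider $\sum_tu_t(n)$. Inside the expectations, each $y\in D\cap[n]$ contributes $1-g_y$ when it is output, and a further $g_y$ if it is later announced. Each element of $K'\cap[n]$ other than $x_1$ contributes $-\kappa$. Hence
\[
\sum_tu_t(n)\le Y-\kappa(m-1),\qquad \sum_tu_t(n)^2\le\sum_t|u_t(n)|\le Y+m\le2m.
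\]
Choose $\gamma=2^{-j}$ with $\sqrt{\ell/m}\le\gamma<2\sqrt{\ell/m}$. Then $j\ge1$ and $2^j\le m$, so $b_1(n,j)\ge2^{-\ell}$. By Lemma~\ref{lem:total}, $b_t(n,j)\le1$ for all $t$. Since $\ln(1-z)\ge-z-z^2$ for $|z|\le1/2$,
\[
\ell\ge\sum_t\ln\bigl(1-\gamma u_t(n)\bigr)\ge-\gamma\sum_tu_t(n)-2\gamma^2m.
\]
Therefore $Y\ge\kappa(m-1)-\ell/\gamma-2\gamma m\ge\kappa m-1-5\sqrt{m\ell}$.
\end{proof}

Since no guard weight can become large either, few of these outputs are invalid.

\begin{lemma}[Validity]\label{lem:valid}
Fix a language $K$ and a guard $i$. Suppose that $d=M(A_i,K)$ and $f=|(K'\cap X_i)\setminus K|$ are finite. If $\beta_i>0$, then
\[
\E\,|(D\cap X_i)\setminus K|\le2\log\frac2{\rho_i}+2(d+f)\log\frac2{\beta_i}+4\beta_i\,|K\cap X_i|.
\]
If $\beta_i=d=f=0$, then $\E\,|(D\cap X_i)\setminus K|\le2\log(2/\rho_i)$.
\end{lemma}

\begin{proof}
We drop the subscript $i$. Let $h_t=p_t(X\setminus K)$, $c_t=p_t(X\cap K)$, and $r_t=1+h_t/2-\beta c_t\le2$. Since $r_t\ge(1+h_t/2)(1-\beta c_t)$, we have
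\begin{equation}\label{eq:rt}
\log r_t\ge h_t/2-2\beta c_t.
\end{equation}
The outputs are distinct, so $\sum_th_t=\E\,|(D\cap X)\setminus K|$ and $\sum_tc_t\le|K\cap X|$.

Suppose $\beta>0$. Let $\Lambda=2/\beta$, and define
\[
\Phi_t=\sum_{s\text{ a mistake list for }K}\Lambda^{|s|}\,a_t(i,s).
\]
Then $\Phi_1=\rho/2$, and $\Phi_t\le\Lambda^d$ by Lemma~\ref{lem:total}. Fix a mistake list $s$, and write $F=F(i,s)$ and $x=x_{t+1}$. The contributions of $(i,s)$ add to $\Phi_{t+1}$ some multiple of its term in $\Phi_t$. We bound the multiplier from below.
\begin{itemize}
\item Suppose $x\notin F$. For each $y\in A(s)\setminus K$, the list $s\circ(y,0)$ is a mistake list. As $\beta\Lambda=2$, the multiplier is at least
\[
1+\tfrac12p_t(F)-\beta p_t(A(s))+2p_t(A(s)\setminus K).
\]
This is at least $r_t$, because $h_t\le p_t(F)+p_t(A(s)\setminus K)$ and $p_t(A(s))\le c_t+p_t(A(s)\setminus K)$.
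\item Suppose $x\in F\cap K$. Then $s\circ(x,1)$ is a mistake list, so the multiplier is at least $\beta\Lambda=2\ge r_t$.
\item Suppose $x\in F\setminus K$. The contribution to $(i,s)$ itself gives a multiplier of $\beta\ge r_t/\Lambda$.
\end{itemize}
The last case needs $x\in X\setminus K$, which happens in at most $f$ updates. Thus $\Lambda^d\ge(\rho/2)\Lambda^{-f}\prod_{t\le T}r_t$ for every $T$. Taking logarithms and applying \eqref{eq:rt} gives the first bound.

If $\beta=d=f=0$, then $F(i,\emptyset)=X\setminus K$, and no element of this set is announced. So $a_{t+1}(i,\emptyset)=r_t\,a_t(i,\emptyset)$, whence $1\ge(\rho/2)\prod_{t\le T}r_t$. The second bound follows from \eqref{eq:rt}.
\end{proof}

It remains to choose the guards. We allow the data to omit part of $K$ and to contain a sparse set of invalid strings. An exact enumeration is the case $K'=K$ and $\alpha=1$.

\begin{theorem}[Prediction Yields Generation]\label{thm:upper}
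Let $\cL$ be tame and predictable. There is a choice of $\pi$ and guards with the following property. Let $K\in\cL$, and let the adversary enumerate an infinite set $K'$ with
\[
\mu_n(K'\setminus K)=o(\mu_n(K)),\qquad \liminf_{n\to\infty}\frac{\mu_n(K'\cap K)}{\mu_n(K)}\ge\alpha.
\]
Then, relative to $K$, both versions of the algorithm have hallucination density $0$. The lower density is at least $(1-1/e)\,\alpha$ for the randomized version and at least $\alpha/2$ for the deterministic one.
\end{theorem}

\begin{proof}
Let $\pi$ witness tameness, and let $A_1,A_2,\dots$ witness predictability. For all $n,k\ge1$, create a guard with domain $[n]$, learner $A_n$, parameter $\beta=2^{-k-1}$, and prior $2^{-k}\pi(n)$. Fix $k$, and let $n\to\infty$ through $K$. By Lemma~\ref{lem:valid},
\begin{align*}
\E\,\mu_n(D\setminus K)&\le2\log\frac{2^{k+1}}{\pi(n)}+2(k+2)\bigl(M(A_n,K)+\mu_n(K'\setminus K)\bigr)+2^{1-k}\mu_n(K)\\
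&=\bigl(2^{1-k}+o(1)\bigr)\mu_n(K).
\end{align*}
As $k$ is arbitrary, $\E\,\mu_n(D\setminus K)=o(\mu_n(K))$. Next, $\mu_n(K')$ lies between $(\alpha-o(1))\mu_n(K)$ and $(1+o(1))\mu_n(K)$. Lemma~\ref{lem:breadth} and tameness give $\E\,\mu_n(D)\ge(\kappa\alpha-o(1))\mu_n(K)$. Subtracting the invalid outputs proves both claims for $n\in K$.

For other $n$, bound the invalid outputs by rounding $n$ up to the next element of $K$, and the valid outputs by rounding it down. Either rounding changes $\mu_n(K)$ by at most $1$.
\end{proof}

Noise is measured here in the order of importance. If it is instead measured as a fraction of the rounds, dense generation is more fragile \cite{MVYZ25}.

\begin{remark}\label{rem:pass}
Passing can be avoided. Simulate the algorithm. If in round $t$ it passes, or proposes an integer already used as a filler, output an available \emph{filler} that exceeds every $n$ with $\pi(n)\ge2^{-t}$. The output set only grows. At most $\log(1/\pi(n))$ fillers lie in $[n]$, so Theorem~\ref{thm:upper} still holds.
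\end{remark}

\begin{remark}\label{rem:countable}
Given languages $L_1,L_2,\dots$, halve all priors. For each $i$, add a guard with domain $\Z^+$, constant prediction $L_i$, parameter $0$, and prior $2^{-i-1}$. On any enumeration of $L_i$, Lemma~\ref{lem:valid} bounds the expected total number of invalid outputs. If $\cL$ itself is countable, we may take the fillers from the current hypothesis of the algorithm of \cite{KM24}, which is eventually a subset of $K$. We then recover generation in the limit with densities $1/2$ and $1-1/e$ \cite{KW26a,CLSWZ26}, with validity holding almost surely in the randomized case.
\end{remark}

\paragraph{Application: generation without a collection.}
We now let every finite bit string serve as a hypothesis.

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Use $\pi_0(n)=1/(n(n+1))$. For each $n$ and $S\subseteq[n]$, create a guard with domain $[n]$, constant prediction $S$, parameter $0$, and prior $2^{-C_n(S)}$. The priors sum to at most $1$ by Kraft's inequality. Lemma~\ref{lem:valid} with $S=K\cap[n]$ gives the first bound. For $m\le n$ we have $\log(2m/\pi_0(n))\le3\log(2n)$, and $6\sqrt3<11$. The second bound follows from Lemma~\ref{lem:breadth} after subtracting the first, and is trivial if $\mu_n(K)=0$.
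\end{proof}

Identify a binary string $z$ with the integer whose binary expansion is $1z$. If $K$ has circuits of polynomial size, then $K\cap[n]$ is described by $n$ together with the circuits for lengths up to $\log n$. So $C_n(K)=(\log n)^{O(1)}$, and we obtain the following.

\begin{corollary}\label{cor:ppoly}
For every $K\in\mathsf{P/poly}$, the algorithms of Theorem~\ref{thm:universal} output in expectation only $\ell^{O(1)}$ invalid strings of length at most $\ell$. If $K$ has $\ell^{\omega(1)}$ strings of length at most $\ell$, their hallucination density is $0$, and their lower densities are at least $1-1/e$ and $1/2$, respectively.
\end{corollary}

\section{Optimal Generators Are Predictors}\label{sec:converse}

The converse holds for every collection, and under either way of counting hallucinations.

\begin{theorem}[Generation Yields Prediction]\label{thm:converse}
Let $\cL$ be any collection. Suppose that for every $\delta\in(0,1)$ there is a randomized algorithm that, on every enumeration of every $K\in\cL$, has lower density greater than $1-1/e-\delta$, and has hallucination density or hallucination rate less than $\delta$. Then $\cL$ is predictable.
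\end{theorem}

Fix $\delta$ and such an algorithm. In this section a \emph{sequence} is a finite sequence of distinct positive integers. For a sequence $\tau$, let $q_\tau(y)$ be the probability that the algorithm outputs $y$ in the first $|\tau|$ rounds when the adversary announces $\tau$. Appending an integer to $\tau$ decreases none of these values and raises their sum by at most $1$. In particular $\sum_yq_\tau(y)\le|\tau|$. If $x$ is appended to $\tau$, its value stays equal to $q_\tau(x)$ forever.

We first turn the asymptotic guarantees into guarantees for finite sequences.

\begin{definition}[Lock]
A sequence $\sigma$ in $K$ is a \emph{lock} for $K$ if, for every sequence $\tau$ in $K$ that begins with $\sigma$ and every $n\ge|\sigma|$,
\begin{align}
\sum_{y\in[n]\setminus K}q_\tau(y)&\le\delta\max\{\mu_n(K),|\tau|\},\label{eq:lock1}\\
\sum_{x\in[n]\cap K}q_\tau(x)&\ge(1-1/e-\delta)\,\mu_n(K)\qquad\text{if $\tau$ contains all of $K\cap[n]$.}\label{eq:lock2}
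\end{align}
\end{definition}

\begin{lemma}\label{lem:lock}
Every $K\in\cL$ has a lock.
\end{lemma}

\begin{proof}
Suppose not, and let $\sigma_0$ be empty. Given $\sigma_k$, choose $\tau_k$ and $n_k\ge|\sigma_k|$ showing that it is not a lock. Obtain $\sigma_{k+1}$ by appending to $\tau_k$ the least element of $K$ that it omits. These sequences extend to an enumeration of $K$, and $n_k,|\tau_k|\ge k$.

If \eqref{eq:lock1} fails for infinitely many $k$, then on this enumeration both the hallucination density and the hallucination rate are at least $\delta$. Otherwise \eqref{eq:lock2} fails for infinitely many $k$. The probabilities in \eqref{eq:lock2} are final, so the lower density is at most $1-1/e-\delta$. Both cases contradict the assumption.
\end{proof}

Next we bound what the algorithm can gain on $R$ strings after a head start of $B$ rounds. The negative term in the bound is the reason that $1-1/e$ leaves no slack.

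\begin{lemma}[Head Start]\label{lem:head}
Let $\tau$ be a sequence of length $B$, and let $S$ be a set of $R$ integers not in $\tau$, with $R+B\ge1$. The elements of $S$ can be appended to $\tau$ in an order such that the resulting sequence $\tau'$ satisfies
\[
\sum_{x\in S}q_{\tau'}(x)\le1+\Bigl(1-\frac1e\Bigr)(R+B)-\frac{B^2}{8(R+B)}.
\]
\end{lemma}

\begin{proof}
If $B\ge R$, the sum is at most $R\le(R+B)/2\le(1-1/e-1/8)(R+B)$, which suffices. So assume that $z=B/R<1$, and append $S$ in a uniformly random order.

Consider the moment when $r$ elements of $S$ remain, and let $\lambda_r\le1$ be the expectation of their average $q$-value. The next element is uniform among them, so its final value has expectation $\lambda_r$. Removing a uniform element preserves the expected average of the others, and the next round adds at most $1$ to their sum. Hence $\lambda_{r-1}\le\lambda_r+1/(r-1)$ for $r\ge2$. Since $\lambda_R\le z$,
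\[
\lambda_r\le z+\sum_{k=r}^{R-1}\frac1k\le z+\ln\frac R{r-1}\qquad(2\le r\le R).
\]
The function $u\mapsto\min\{1,z+\ln(R/u)\}$ is nonnegative and nonincreasing on $(0,R]$. So the expected value of the sum in the lemma is
\[
\sum_{r=1}^R\lambda_r\le1+\int_0^R\min\{1,z+\ln(R/u)\}\,du=1+R\,(1+z-e^{z-1}).
\]
By $e^z\ge1+z+z^2/2$, this is at most $1+(1-1/e)(R+B)-B^2/(2eR)$. Finally $2e<8$, and some order does no worse than the expectation.
\end{proof}

For each sequence $\sigma$ and each $n$, define a learner $A^\sigma_n$ on $[n]$. It keeps a sequence $\tau$, initially $\sigma$. On a point it has seen before, it repeats the earlier label. On a new point $x$, it predicts $1$ exactly when $x$ occurs in $\tau$ or $q_\tau(x)\ge\sqrt\delta$. If it predicts $0$ on a new point whose label is $1$, it appends that point to $\tau$.

\begin{lemma}[Mistake Bound]\label{lem:learner}
Let $\sigma$ be a lock for $K$, and let $N=\mu_n(K)+|\sigma|$. If $n\ge|\sigma|$ and $\delta N\ge2|\sigma|+1$, then $M(A^\sigma_n,K)\le11\sqrt\delta\,N$.
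\end{lemma}

\begin{proof}
Run the learner on any finite list labeled by $K$. Let $m$ be the number of false negatives, and let $\tau$ be the final sequence. It lies in $K$, begins with $\sigma$, and has length $B=|\sigma|+m\le N$.

The false positives are distinct points $y\in[n]\setminus K$ with $q_\tau(y)\ge\sqrt\delta$. By \eqref{eq:lock1}, there are at most $\sqrt\delta\,N$ of them.

To bound $m$, apply Lemma~\ref{lem:head} to the set $S$ of elements of $K\cap[n]$ missing from $\tau$. Here $1\le\mu_n(K)\le|S|+B\le N$ and $B\ge m$. In the resulting sequence $\tau'$, the elements of $\sigma$ have total value at most $|\sigma|$. Each false negative has value less than $\sqrt\delta$, since its value was frozen when it was appended. Now \eqref{eq:lock2} for $\tau'$ gives
\[
(1-1/e-\delta)\,\mu_n(K)\le|\sigma|+\sqrt\delta\,m+1+(1-1/e)N-\frac{m^2}{8N}.
\]
Rearranging,
\[
\frac{m^2}{8N}\le\delta N+2|\sigma|+1+\sqrt\delta\,m\le2\delta N+\sqrt\delta\,m.
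\]
So $\xi=m/(\sqrt\delta N)$ satisfies $\xi^2\le16+8\xi$, and hence $\xi<10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Carry out the construction for each $\delta\in\{1/2,1/3,\dots\}$. There are countably many pairs $(\delta,\sigma)$. Give them positive weights that sum to $1$ and do not depend on $n$, and let $A_n$ combine the corresponding learners on $[n]$ by Theorem~\ref{thm:wm}. For $K\in\cL$, Lemmas~\ref{lem:lock} and~\ref{lem:learner} give $\limsup_nM(A_n,K)/\mu_n(K)\le33\sqrt\delta$ for each of these $\delta$.
\end{proof}

\section{The Characterization and Its Consequences}\label{sec:char}

\subsection{Littlestone Rate and Packing Dimension}

For a collection $\cH$, let $\cH_n=\{L\cap[n]:L\in\cH\}$, and let $\cH_{n,N}$ consist of the members of $\cH_n$ with at most $N$ elements.

\begin{definition}\label{def:rate}
$\cL$ has \emph{Littlestone rate zero} if, for every $\eps>0$, it is a countable union of collections $\cH$, each with a constant $C$ such that
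\[
\Ldim(\cH_{n,N})\le\eps N+C\qquad\text{for all }n,N\ge1.
\]
It has \emph{packing dimension zero} if, for every $\eps>0$, it is a countable union of collections $\cH$ with $\limsup_n\frac1n\log|\cH_n|\le\eps$.
\end{definition}

The second notion is the usual one for subsets of $\{0,1\}^{\Z^+}$, written in terms of countable covers and box counting \cite{Tri82,AHLM07}.

\begin{lemma}\label{lem:rate}
A collection is predictable if and only if it has Littlestone rate zero.
\end{lemma}

\begin{proof}
Let $A_1,A_2,\dots$ witness predictability. We may assume that each repeats the labels it has seen, so that $M(A_n,K)\le n$. Given $\eps$ and an integer $C$, let $\cH$ consist of those $K\in\cL$ with $M(A_n,K)\le\eps\mu_n(K)+C$ for all $n$. As $C$ varies these collections cover $\cL$, and $\Ldim(\cH_{n,N})\le\eps N+C$ by Theorem~\ref{thm:littlestone}.

Conversely, let $\cH^{k,1},\cH^{k,2},\dots$ be a cover for $\eps=1/k$. For each $n$, take a learner attaining the bound of Theorem~\ref{thm:littlestone} for each nonempty class $\cH^{k,j}_{n,N}$. Give it weight $2^{-k-j}/(N(N+1))$, and let $A_n$ be the combination from Theorem~\ref{thm:wm}. For $K\in\cH^{k,j}$ and $N=\mu_n(K)$, we get $M(A_n,K)\le3N/k+O(\log N)$ as $n\to\infty$. Every $K\in\cL$ has such a bound for every $k$.
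\end{proof}

\begin{lemma}\label{lem:packing}
Suppose that $\liminf_n\mu_n(K)/n>0$ for every $K\in\cL$. Then $\cL$ has Littlestone rate zero if and only if it has packing dimension zero.
\end{lemma}

\begin{proof}
If $\Ldim(\cH_{n,n})\le\eps n+C$ with $\eps<1/2$, then Theorem~\ref{thm:littlestone} bounds $\limsup_n\frac1n\log|\cH_n|$ by the binary entropy of $\eps$. This tends to $0$ with $\eps$.

Conversely, $\cL$ is the union over $k$ of the collections $\{K\in\cL:\mu_n(K)\ge n/k-k\text{ for all }n\}$. Split the $k$-th of them into countably many $\cH$, each with a constant $C$ such that $\log|\cH_n|\le\eps n/k+C$ for all $n$. If $\cH_{n,N}$ is nonempty, then $n/k\le N+k$. So $\Ldim(\cH_{n,N})\le\log|\cH_n|\le\eps N+\eps k+C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (1) implies (2). Theorem~\ref{thm:converse}, applied to $(\delta/2)$-optimal algorithms, shows that (2) implies (3). Theorem~\ref{thm:upper} shows that (3) implies (1) and the deterministic guarantee. Lemmas~\ref{lem:rate} and~\ref{lem:packing} give the remaining equivalences.
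\end{proof}

Tameness and Littlestone rate zero are both preserved by countable unions. So optimal generators can always be merged, in contrast with generators in the limit \cite{HKMV25,BPZ26}.

\begin{corollary}\label{cor:union}
If $\cL_1,\cL_2,\dots$ are tame and each has an optimal algorithm, then so does $\bigcup_i\cL_i$.
\end{corollary}

The deterministic optimum could not have played the role of $1-1/e$ in Theorem~\ref{thm:main}.

\begin{example}\label{ex:pairs}
Let $\cL$ consist of all unions of pairs $\{2j-1,2j\}$ that include every pair with $j$ even. Answer each example with its partner if the partner is available, and pass otherwise. This has lower density $1/2$ and no invalid outputs. Now choose the pairs with $j$ odd by fair coins. Each trace on $[n]$ has probability at most $2^{-\lfloor n/4\rfloor}$, so any $\cH$ with $\limsup_n\frac1n\log|\cH_n|<1/4$ is a null set. Hence $\cL$ does not have packing dimension zero, and it is not predictable.
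\end{example}

\subsection{Counting Hallucinations per Round}

In the model of \cite{PWZ26}, the algorithm must output an unannounced integer in every round, may repeat its own outputs, and is judged by its hallucination rate. We consider randomized algorithms in that model.

\begin{theorem}\label{thm:rounds}
Let $\alpha>0$, and suppose that $\liminf_n\mu_n(K)/n\ge\alpha$ for every $K\in\cL$. In the model above, the following are equivalent.
\begin{enumerate}
\item For every $\eps>0$, some algorithm has hallucination rate $0$ and lower density at least $1-1/e-\eps$ on $\cL$.
\item Some algorithm has hallucination rate $0$ on $\cL$, and $\cL$ has packing dimension zero.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). Replacing repeated outputs by passes preserves $D$ and does not raise the hallucination rate. Theorem~\ref{thm:converse} and Lemmas~\ref{lem:rate} and~\ref{lem:packing} then give (2).

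Assume (2), and let $G_0$ have hallucination rate $0$. The collection is tame, so Theorem~\ref{thm:main} provides an optimal algorithm $G$, with outputs $y_t$ and output set $D$. Simulate both. In round $t$, output $y_t$ if it exists and $y_t\le t/(\eps\alpha)$, and otherwise follow $G_0$. In the first $t$ rounds, the expected number of errors is at most that of $G_0$ plus $\E\,\mu_{\lfloor t/(\eps\alpha)\rfloor}(D\setminus K)$, which is $o(t)$. An output of $G$ in $[n]$ is discarded only in a round $t<\eps\alpha n$. So at most $(\eps+o(1))\mu_n(K)$ of these outputs are lost.
\end{proof}

\appendix

\section{Infinitely Many Errors Are Unavoidable}\label{apx:validity}

Let $\cL$ consist of the languages that omit at most one binary string of each length. All of them lie in $\mathsf{P/poly}$ and have density $1$ in $\Z^+$.

\begin{proposition}
Suppose that a randomized algorithm has lower density at least $c>0$ on every enumeration of every language in $\cL$. Then on one such enumeration it outputs infinitely many invalid strings with probability at least $c/2$.
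\end{proposition}

\begin{proof}
Put $z_0=0$, and suppose $z_1<\dots<z_k$ have been chosen with different lengths. Enumerate $\Z^+\setminus\{z_1,\dots,z_k\}$ in increasing order. By the density guarantee, infinitely many $z$ satisfy $\Pr[z\in D]\ge c/2$. Let $z_{k+1}>2z_k$ be one of them.

Now enumerate $K=\Z^+\setminus\{z_1,z_2,\dots\}\in\cL$ in increasing order. For each $k$, the announcements below $z_k$ are the same as when $z_k$ was chosen. So $\Pr[z_k\in D]\ge c/2$ for every $k$. By the reverse Fatou lemma, infinitely many of these events occur with probability at least $c/2$.
\end{proof}

\section{Tameness Cannot Be Dropped}\label{apx:tame}

\begin{proposition}
There is a predictable collection on which every randomized algorithm has, for some language and enumeration, hallucination density at least $1$ or lower density at most $0.28$.
\end{proposition}

\begin{proof}
We define a finite ordered set $T(k,r)$ with a family of subsets called \emph{paths}. The set $T(k,0)$ and its only path are empty. For $r\ge1$, the set $T(k,r)$ consists, in \emph{decreasing} order, of
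\[
Q,\ T_1,\ z_1,\ T_2,\ z_2,\ \dots,\ T_{4k},\ z_{4k},\ T_{4k+1}.
\]
Here $Q$ has $k$ points, each $z_j$ is a point, and each $T_j$ is a copy of $T(k,r-1)$. A path is the union of a \emph{piece} $Q\cup\{z_1,\dots,z_{j-1}\}$ with a path of $T_j$, for some $j\le4k+1$. Call $Q\cup\{z_1,\dots,z_{4k}\}$ a \emph{cell}. The cells from all levels of the recursion partition $T(k,r)$. A path has $r$ pieces, each entirely above the next.

Place the sets $T(k,r_k)$, for $k=1,2,\dots$, on consecutive intervals of $\Z^+$. Here $r_k=k(N_k+1)$, and $N_k$ is the total length of the earlier intervals. A language consists of one path from each interval.

\emph{The collection is predictable.} The learner treats each cell separately. It predicts $0$ until it sees a positive point in the cell, and then runs a learner from Theorem~\ref{thm:littlestone} for the $4k+1$ possible pieces. It makes at most $1+\log(4k+1)$ mistakes for each piece of $K$ in interval $k$ that meets $[n]$, and no others. Each such piece has at least $k$ points, and at most one piece is cut by $n$. If that piece lies in interval $k$, then $\mu_n(K)\ge k-1$. So the total is $o(\mu_n(K))$.

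\emph{The adversary.} Fix an algorithm, and define $q_\tau$ as in Section~\ref{sec:converse}, with $\tau$ the sequence announced so far. We treat the intervals in turn and build each path from the top. In the current cell, announce $Q$, and then announce $z_1,z_2,\dots$ for as long as the next point has $q_\tau(z_j)<1/10$. If some $z_j$ fails this test, \emph{abandon} the cell and continue in $T_j$. Otherwise continue in $T_{4k+1}$. This defines a language $K$ and an oblivious enumeration.

A point that fails the test is invalid, is output with probability at least $1/10$, and lies below the entire path in its interval. Suppose that at least $10(N_k+1)$ cells are abandoned in interval $k$. The prefix ending just below that path then contains at most $N_k$ elements of $K$ and, in expectation, at least $N_k+1$ invalid outputs. If this happens for infinitely many $k$, the hallucination density is at least $1$.

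Otherwise, for all large $k$, fewer than $10r_k/k$ cells are abandoned in interval $k$. Every other cell on the path contains $5k$ elements of $K$, of which at most $k+4k/10$ are output in expectation. Also $N_k<r_k/k$. So the density of the algorithm on the prefix ending with interval $k$ is at most $1.4/5+o(1)=0.28+o(1)$.
\end{proof}

\end{document}
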